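\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}\cdot p}
\newcommand{\Gp}{\mathbb{G}\cdot p}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\ok}{\hfill\rule{4pt}{6pt}\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}

\begin{center}
\Large Full viability of an expansion of information flow\\ without martingale representation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}Abstract\end{center}
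{\itshape
An expansion $\G$ of an information flow $\F$ is fully viable if every finite-dimensional market which is viable in $\F$ is viable in $\G$. Song studied this property when $\F$ has a martingale representation. We characterize it with no assumption on $\F$ or $\G$. It holds if and only if the compensators in the two filtrations are equivalent and the drift operator satisfies a one-dimensional inequality. It also holds if and only if all bounded martingale markets with two assets remain viable. One asset is not enough, and a fully viable expansion may have no common deflator.
}

\bigskip
\noindent\textbf{Key words.} Enlargement of filtrations, hypothesis $(H')$, drift operator, market viability, local martingale deflator, no-arbitrage of the first kind.

\noindent\textbf{MSC class.} 60G07, 60G44, 91G15.

\section{Introduction}

A market with prices $S$ and information flow $\F$ is called viable when $S$ has a strictly positive local martingale deflator. This is the condition under which portfolio optimization makes sense (cf. \cite{KK,TS}). An agent with a larger flow $\G\supset\F$ may find that the same prices are no longer viable. Following Song \cite{S1}, we say that the expansion is \emph{fully viable} if this happens for no finite-dimensional market. Our purpose is to determine all fully viable expansions.

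Song's answer \cite[Theorem 4.3]{S1} assumes that $\F$ has the martingale representation property with respect to a finite-dimensional process. It says that the drift in $\G$ of an $\F$ local martingale $X$ has the form $\Gamma(X)=\varphi^\top\centerdot[N,X]^{\Fp}$, with two factors $\varphi,N$ which do not depend on $X$ and satisfy positivity and integrability conditions. We remove the representation assumption. Theorem \ref{main} states that, for arbitrary $\F\subset\G$, the following are equivalent:
\begin{itemize}
\item the expansion is fully viable;
\item every bounded \emph{two-dimensional} $\F$ martingale is viable in $\G$;
\item increasing processes have equivalent compensators in $\F$ and $\G$, and $\Gamma$ satisfies an explicit inequality on each bounded \emph{real} martingale.
\end{itemize}
Theorem \ref{sharp} shows that the two natural simpler statements are false. There is an expansion which preserves the viability of every single asset and is not fully viable. There are also fully viable expansions with no common deflator and no factors $\varphi,N$.

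The difficulty comes from the jumps. Under martingale representation a jump takes finitely many predictable values, and one solves a finite linear system. In general the jumps of a market live on infinitely many scales, and the best direction of investment changes with the scale. We cut the jump space into shells and cover all directions at all scales by a bounded number of real martingales. The second asset insures a position in one of these against its rare large losses.

For progressive enlargements stopped at the random time, the preservation of viability for all markets is characterized in \cite{ACDJ,AFK}. For initial enlargements under Jacod's hypothesis, \cite{AFK} gives a sufficient condition, which is necessary if infinitely many assets may be used. One of our examples answers a question left open there. Imkeller and Perkowski \cite{IP} study a single supermartingale density serving all $\F$ martingales, and Kardaras \cite{K} characterizes the existence of one deflator for an arbitrary family of continuous assets. For expansions of no prescribed form, the closest results we know are those of \cite{S1,S2}. The sufficiency part of \cite[Theorem 4.3]{S1} needs one more hypothesis, at totally inaccessible times (see the Appendix). Corollary \ref{mrp} gives the corrected statement.

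Several classical devices enter the proof: a gliding hump, symmetrization by random signs, averaging as in Jeulin's lemma \cite{J}, and a dyadic decomposition of the kind used in real interpolation between $L^1$ and $L^2$ \cite{BL}.

\section{Notations and vocabulary}

Our reference for stochastic calculus is \cite{JS}. The filtrations $\F\subset\G$ satisfy the usual conditions on one probability space, and $T$ is a $\G$ stopping time. Every statement made in $\G$ concerns processes stopped at $T$. The properties we study are local, since deflators can be pasted along stopping times. So $T$ is assumed bounded in Sections 5--8, and a hypothesis on bounded martingales extends to locally bounded ones.

\medskip\noindent\textbf{The processes.} Increasing processes are finite, c\`adl\`ag and null at $0$. Their compensators are denoted by $U^{\Fp}$ and $U^{\Gp}$. We write $U\preceq U'$ if $U'-U$ is nondecreasing on $[0,T]$. The symbol $\centerdot$ denotes integration and $\mathcal E$ the stochastic exponential. For an $\F$ local martingale, $X=X_0+X^c+X^d$ is the decomposition in $\F$ into continuous and purely discontinuous parts.

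\medskip\noindent\textbf{Two functions.} We set
$$\chi(u)=\frac{u}{1+|u|},\qquad \psi(u)=|u-\chi(u)|=\frac{u^2}{1+|u|}.$$
The function $\psi$ is even and convex, $\psi(u)\le u^2\wedge|u|$, and $u^2\le2\psi(u)$ for $|u|\le 1$. For $\lambda\ge1$ we have $\lambda\psi(u)\le\psi(\lambda u)\le\lambda^2\psi(u)$. Hence $\psi(u+v)\le2\psi(u)+2\psi(v)$.

\section{The basic notions}

\subsection{Viability}

A \emph{deflator} of an $\R^d$ valued process $S$ is a strictly positive local martingale $Y$, with $Y_0=1$, such that $YS$ is a local martingale. If one exists, $S$ is \emph{viable}. Writing $Y=\mathcal E(L)$ with $\Delta L>-1$, integration by parts shows that $Y$ is a deflator if and only if
\begin{equation}\label{defl}
S+[S,L]\ \text{ is a local martingale.}
\end{equation}
We use the following result of Takaoka and Schweizer \cite[Theorem 2.6]{TS}. Let $S$ be a semimartingale on a bounded horizon. If the terminal values of the nonnegative processes $1+H^\top\centerdot S$ are bounded in probability, then $YS$ is a $\sigma$-martingale for some strictly positive local martingale $Y$. Recall also that a nonnegative $\sigma$-martingale is a local martingale \cite{AS}.

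\subsection{The drift operator}

Hypothesis $(H')$ holds if every $\F$ local martingale $X$ is a $\G$ semimartingale. Then $X$ is special in $\G$, and $\Gamma(X)$ denotes its predictable finite variation part. The map $\Gamma$ is linear and commutes with $\F$ predictable integration \cite[Lemma 3.1]{S1}. The following continuity property is classical (cf. \cite{J}).

\begin{Lemma}\label{cont}
Suppose $(H')$, with $T$ bounded. If $X_k\to0$ in $\mathcal H^2(\F)$, the variation of $\Gamma(X_k)$ on $[0,T]$ tends to $0$ in probability.
\end{Lemma}

\pf The process $\Delta\Gamma(X)$ is the $\G$ predictable projection of $\Delta X$. Hence $\EE[X-\Gamma(X),X-\Gamma(X)]_T\le4\EE[X,X]_T$, and $\Gamma$ is continuous for uniform convergence in probability. It therefore has a closed graph as a map into the space of finite variation processes, with the complete metric $\EE[1\wedge\mathrm{Var}_T]$. Apply the closed graph theorem. \ok

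\subsection{Clipped martingales}

Let $X$ be a real $\F$ local martingale and $h\in\R$. We denote by $X^{[h]}$ the sum of $hX^c$ and of the $\F$ compensated sum of the jumps $\chi(h\Delta X)$. We also set
$$\Phi_h(X)=h^2[X^c,X^c]+\Big(\sum_{s\le\cdot}\psi(h\Delta_sX)\Big)^{\Fp}.$$
Both processes are computed in $\F$ alone.

\section{Main results}

\subsection{Full viability and the two conditions}

The expansion is \emph{fully viable} on $[0,T]$ if every finite-dimensional process which is viable in $\F$ is viable in $\G$ on $[0,T]$.

\medskip\noindent\textbf{Condition E} (equivalence of compensators). \emph{For every bounded $\F$ adapted increasing process $U$, the measures $\mathsf dU^{\Fp}$ and $\mathsf dU^{\Gp}$ are almost surely equivalent on $(0,T]$.}

\medskip\noindent\textbf{Condition D} (drift inequality). \emph{Hypothesis $(H')$ holds, and there is a constant $c_0>0$ with the following property. For every bounded real $\F$ martingale $X$ there is an increasing process $\Theta$ such that}
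$$\Gamma(X^{[h]})\preceq c_0\Phi_h(X)+\Theta\qquad\text{for every }h\in\R.$$

For $U=\xi\ind_{[R,\infty)}$ with $R$ predictable, Condition E is Condition 4.3 of \cite{S1}. For continuous $X$, the drift inequality says that $\Gamma(X)=\alpha\centerdot[X,X]$ with $\alpha^2\centerdot[X,X]$ finite.

\subsection{The theorems}

\begin{Thm}\label{main}
For any filtrations $\F\subset\G$ and any $\G$ stopping time $T$, the following are equivalent.
\begin{enumerate}
\item[(i)] The expansion is fully viable on $[0,T]$.
\item[(ii)] Every bounded $\R^2$ valued $\F$ martingale is viable in $\G$ on $[0,T]$.
\item[(iii)] Conditions E and D hold.
\end{enumerate}
In this case Condition D holds with $c_0=22$.
\end{Thm}

In \cite{S1}, full viability is defined with special semimartingales having strictly positive components. That property lies between (i) and (ii), so it is equivalent to both.

The \emph{drift multiplier assumption} of \cite{S1} requires $(H')$, a finite-dimensional $\F$ local martingale $N$ and a $\G$ predictable process $\varphi$ such that $\Gamma(X)=\varphi^\top\centerdot[N,X]^{\Fp}$ for all $\F$ local martingales $X$.

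\begin{Thm}\label{sharp}
(a) There is an expansion which is not fully viable, although every nonnegative real process viable in $\F$ is viable in $\G$.

(b) There is a fully viable expansion for which the drift multiplier assumption fails and the bounded $\F$ martingales have no common deflator in $\G$.
\end{Thm}

\begin{Cor}\label{mrp}
Suppose that $\F$ has a finite-dimensional representation process. The expansion is fully viable on $[0,T]$ if and only if Condition E and the drift multiplier assumption hold and, on $[0,T]$,
\begin{equation}\label{song}
\begin{gathered}
\varphi^\top(\centerdot[N^c,N^{c\top}])\varphi\ \text{ is finite},\\
\Big(\sum_{s\le\cdot}\Big(\frac{\varphi_s^\top\Delta_sN}{1+\varphi_s^\top\Delta_sN}\Big)^2\Big)^{1/2}\ \text{ is $\G$ locally integrable.}
\end{gathered}
\end{equation}
\end{Cor}

\section{The jumps decomposed by scales}

\begin{Lemma}\label{E}
Property (ii) implies $(H')$ and Condition E.
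\end{Lemma}

\pf A viable process is a semimartingale. Every local martingale is the sum of a locally bounded one and a process of finite variation. So $(H')$ holds.

Let $U$ be as in Condition E, and let $\mathcal E(L)$ be a $\G$ deflator of $U-U^{\Fp}$. By Yoeurp's lemma $[U^{\Fp},L]$ is a $\G$ local martingale, so (\ref{defl}) gives $U^{\Fp}=((1+\Delta L)\centerdot U)^{\Gp}$. Since $1+\Delta L>0$, the measures $\PP\otimes\mathsf dU^{\Fp}$ and $\PP\otimes\mathsf dU^{\Gp}$ have the same $\G$ predictable null sets. The Radon--Nikodym theorem gives Condition E. \ok

\subsection{The two kernels}\label{kernels}

Suppose $(H')$ and Condition E. Until the end of Section 7, we fix a purely discontinuous $\R^d$ valued $\F$ local martingale $X$ with $X_0=0$. Put
$$A=\Big(\sum_{s\le\cdot}\psi(|\Delta_sX|)\Big)^{\Fp},\qquad a=\Delta A.$$
Let $\mu$ be the random measure with a unit mass at $(s,\Delta_sX)$ whenever $\Delta_sX\ne0$ or $a_s>0$. Its $\F$ compensator is $K_s(\mathsf dx)\mathsf dA_s$, where $K$ is an $\F$ predictable kernel with $K(\psi(|x|))\le1$. By Condition E, its $\G$ compensator is $\Kb_s(\mathsf dx)\mathsf dA_s$ for a $\G$ predictable kernel $\Kb$. Where $a>0$, both kernels have total mass $1/a$. We set
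$$\delta=\Kb-K,\qquad\rho=\Kb+K.$$
We omit $(\omega,s)$ from the notation, and ``a.e.'' refers to $\PP\otimes\mathsf dA$ on $[0,T]$. Apply Condition E to $\sum\chi(|\Delta X|)^2\ind_O(\Delta X)$, for $O$ in a countable base of open sets. This gives
\begin{equation}\label{supp}
\operatorname{supp}K\setminus\{0\}=\operatorname{supp}\Kb\setminus\{0\}\quad\text{a.e.}
\end{equation}
We regard both kernels as measures on the linear span $\mathsf V$ of $\operatorname{supp}K$.

Let $g$ be an $\F$ predictable function of $(\omega,s,x)$ such that $K(\psi(g))\centerdot A$ is finite. Put $\hat g=aK(g)$, which is $0$ where $a=0$, and $g^\circ=g-\hat g$. Let $Z(g)$ be the $\F$ compensated integral of $g$ with respect to $\mu$. It jumps by $g^\circ(\Delta X)$ at the times charged by $\mu$, and nowhere else. By restricting to the $\F$ predictable sets $\{K(|g|)\le k\}$ we get
\begin{equation}\label{gam}
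\Gamma(Z(g))=\delta(g)\centerdot A\qquad\text{if }K(|g|)<\infty\text{ everywhere}.
\end{equation}
Note that $\delta(\hat g)=0$. Jensen's inequality gives
\begin{equation}\label{jensen}
\begin{gathered}
\psi(\hat g)\le aK(\psi(g)),\qquad K(\psi(g^\circ))\le4K(\psi(g)),\\
\rho(\hat g^2)\le4K(\psi(g))\quad\text{if }|\hat g|\le1.
\end{gathered}
\end{equation}

\subsection{The scales}

For each integer $n\ge0$ we define a norm on $\mathsf V$, a function and a set:
$$\|h\|_n=\inf\{r>0:K(\psi(h^\top x/r))\le2^n\},$$
$$m_n(x)=\sup_{\|h\|_n\le1}|h^\top x|,\qquad D_n=\{m_n>1\}.$$
If $\|h\|_n=1$, then $K(\psi(h^\top x))=2^n$. The properties of $\psi$ give
\begin{equation}\label{norms}
\begin{gathered}
\tfrac12\|h\|_n\le\|h\|_{n+1}\le\tfrac1{\sqrt2}\|h\|_n,\\
|h^\top x|\le\|h\|_n\ \text{ off }D_n,\qquad K((h^\top x)^2\ind_{D_n^c})\le2^{n+1}\|h\|_n^2.
\end{gathered}
\end{equation}
Moreover $m_0(x)\ge|x|$, so the sets $D_n$ increase to $\mathsf V\setminus\{0\}$.

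Every finite-dimensional normed space has an \emph{Auerbach basis}: a basis of unit vectors in which the coordinates of each vector are bounded by its norm. For such a basis $(e_i)$ of $(\mathsf V,\|\cdot\|_n)$, we have $D_n\subset\bigcup_i\{|e_i^\top x|>1/d\}$. Therefore
$$K(D_n)\le\kappa2^n,\qquad\text{where }\kappa=d^2(d+1).$$
These objects are Borel functions of $K$. So are the bases, vectors and linear forms chosen below, by the measurable selection theorem. All of them are thus $\F$ predictable.

By Lemma \ref{cont} and localization, $\delta(x\ind_{D_M\setminus D_n})$ has a limit $b_n$ as $M\to\infty$, and
\begin{equation}\label{bn}
\Gamma(Z(x\ind_{D_n^c}))=b_n\centerdot A,\qquad\Gamma(X)=\big(b_n+\delta(x\ind_{D_n})\big)\centerdot A.
\end{equation}
The convergence holds a.e., for all $n$, along one subsequence of $M$.

The next two sections prove the central estimate.

\begin{Prop}\label{key}
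Suppose (ii) or (iii). There is a $\G$ predictable process $n^*$, with values in the nonnegative integers, such that $\int_0^T2^{n^*}\mathsf dA<\infty$ and, a.e., for all $n\ge n^*$ and $h\in\mathsf V$,
$$\Kb(D_n)\le2\kappa2^n,\qquad|h^\top b_n|\le\tfrac1{10}2^n\|h\|_n,\qquad|\delta((h^\top x)^2\ind_{D_n^c})|\le\tfrac1{10}2^n\|h\|_n^2.$$
\end{Prop}

\section{Tests and their uniform boundedness}

In this section and the next we suppose (ii) or (iii). In case (ii) we put $c_0=1$.

A \emph{test} is a pair $(f,w)$ of $\F$ predictable functions, bounded by $1$, such that $K(f^2+w^2)\le11\kappa$ and $K(|f|+|w|)<\infty$ everywhere. For $g=sf+s'w$ put
$$J(g)=\delta(\chi(g^\circ))-c_0K(\psi(g^\circ))-3\Kb\big(1\wedge(g^\circ\wedge0)^2\big).$$
We only use coefficients $s,s'$ in the countable set $\{0\}\cup\{\pm2^{k/8}:k\in\mathbb Z\}$. Call $g$ \emph{allowed} at $(\omega,t)$ if
\begin{itemize}
\item in case (ii), $g^\circ\ge-1/2$ holds $\Kb$ almost everywhere;
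\item in case (iii), $ss'=0$.
\end{itemize}
Let $e(f,w)\ge0$ be the supremum of $J(g)$ over the allowed $g$. This process is $\G$ predictable. Its value at $(\omega,t)$ involves $f,w$ only through their sections at $(\omega,t)$.

\begin{Lemma}\label{finite}
For every test, $\int_0^Te(f,w)\,\mathsf dA<\infty$ almost surely.
\end{Lemma}

\pf In case (iii), apply Condition D to the locally bounded martingales $Z(f)$ and $Z(w)$. By (\ref{gam}),
$$\Gamma(Z(f)^{[s]})=\delta(\chi(sf^\circ))\centerdot A,\qquad\Phi_s(Z(f))=K(\psi(sf^\circ))\centerdot A,$$
and likewise for $w$. The claim follows.

In case (ii), let $\mathcal E(L)$ be a $\G$ deflator of $(Z(f),Z(w))$. The compensator $\Theta=(\sum(\sqrt{1+\Delta L}-1)^2)^{\Gp}$ is finite, because $L$ is a local martingale. By (\ref{defl}), $\delta(g)\centerdot A=-(\sum\Delta Z(g)\Delta L)^{\Gp}$. We have the elementary inequality
$$u(1-y)\le\frac{u^2}{1+u}+(\sqrt y-1)^2\qquad(u>-1,\ y>0).$$
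Use it with $u=\Delta Z(g)$ and $y=1+\Delta L$, and take compensators. On the predictable set where $g$ is allowed, we obtain
$$\Big(\Kb\Big(\frac{g^\circ}{1+g^\circ}\Big)-K(g^\circ)\Big)\mathsf dA\le\mathsf d\Theta.$$
For $u\ge-1/2$ we have $u/(1+u)\ge\chi(u)-3(u\wedge0)^2$, and always $u\le\chi(u)+\psi(u)$. So the left side is at least $J(g)\,\mathsf dA$. Take the countable supremum. \ok

\begin{Lemma}\label{ub}
The variables $\int_0^T(e(f,w)\wedge a^{-1})\,\mathsf dA$, with $(f,w)$ ranging over all tests, are bounded in probability.
\end{Lemma}

\pf Suppose not, and put $p_k=2^{-k-1}$ for $k\ge1$. There are $\epsilon>0$ and tests $(f_k,w_k)$ such that the processes $U_k=(e(f_k,w_k)\wedge a^{-1})\centerdot A$, stopped at $T$, satisfy $\PP[U_{k,T}\ge16k/p_k]\ge2\epsilon$.

The jumps of $U_k$ are at most $1$. Hence there is a finite deterministic partition $\pi_k$ of the time interval such that, on an event $\Omega_k$ of probability at least $\epsilon$, $U_{k,T}\ge16k/p_k$ and each cell has $\mathsf dU_k$ measure at most $2$.

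On an auxiliary probability space, select each cell of $\pi_k$ with probability $p_k$, all selections being independent. Let $Q'_k$ be the union of the selected cells of $\pi_k$, and $Q_k=Q'_k\setminus\bigcup_{i\ne k}Q'_i$.

Fix $\omega\in\Omega_k$. The variable $\mathsf dU_k(Q'_k)$ has mean at least $16k$, and variance at most twice its mean. So it is at least $8k$ with probability at least $1/2$. Since $\sum p_i\le1/2$, the conditional mean of $\mathsf dU_k(Q_k)$ given $Q'_k$ is at least $\frac12\mathsf dU_k(Q'_k)$. As $Q_k\subset Q'_k$, we get $\mathsf dU_k(Q_k)\ge\frac14\mathsf dU_k(Q'_k)$ with conditional probability at least $1/3$.

Thus $\mathsf dU_k(Q_k)\ge2k$ with product probability at least $\epsilon/6$, for every $k$. By Fubini's theorem there is a realization of the disjoint sets $Q_k$ for which $\PP[\sum_k\mathsf dU_k(Q_k)=\infty]>0$. The test $\sum_k\ind_{Q_k}(f_k,w_k)$ then contradicts Lemma \ref{finite}. \ok

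\section{The central estimate}

\subsection{Block systems}

Fix an integer $M\ge1$. The \emph{shells} are $B_0=D_0$ and $B_l=D_l\setminus D_{l-1}$ for $1\le l\le M$. For other $l$ we put $B_l=\emptyset$. In this subsection only, $D_n$ stands for $\bigcup_{l\le n}B_l$, for all $n\in\mathbb Z$.

A \emph{block system} consists of an $\F$ predictable function $u$, null outside $D_M$, and an $\F$ predictable partition of $\{0,1,\dots\}$ into consecutive finite intervals $I_0,I_1,\dots$. With $E_i=\bigcup_{l\in I_i}B_l$, we require
\begin{equation}\label{block}
|u|\le2^{-l/2}\ \text{ on }B_l,\qquad K(u^2\ind_{E_i})\le\kappa.
\end{equation}
The system is \emph{simple} if the intervals are singletons. The second requirement then follows from the first. Let $j(l)$ be the index of the interval containing $l$, and put
$$S_n(u)=\max_{i\ge j(n+1)}2^{-(i-j(n+1))/8}\,|\delta(u\ind_{E_i\setminus D_n})|.$$

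\begin{Lemma}\label{calm}
Fix an integer $r$ and $0<\eta\le1$. For every $M$ and every list of $r$ block systems, there is a $\G$ predictable integer valued process $n_M\ge0$ such that, a.e., for all $n\ge n_M$ and all $u$ in the list,
\begin{equation}\label{good}
\Kb(D_n)\le2\kappa2^n,\qquad S_n(u)\le\eta2^{n/2}.
\end{equation}
The variables $\int_0^T2^{n_M}\mathsf dA$ are bounded in probability, uniformly in $M$ and in the list.
\end{Lemma}

\pf We add $2r+1$ simple systems to the list. One is the \emph{indicator system}, equal to $2^{-l/2}$ on $B_l$. For each original $u$, we add the simple system with the same function $u$, and the simple system $u^{(2)}$ equal to $2^{l/2}u^2$ on $B_l$.

At a given $(\omega,t)$, call $n$ \emph{good} if (\ref{good}) holds for the enlarged list. All large $n$ are good, since $\Kb(D_M)<\infty$ a.e. If $a2^n\ge2/\eta$, then $\rho(\mathsf V)\le\eta2^n$, and $n$ is good as well.

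For $u$ in the list and $\varepsilon\in\{-1,1\}^{M+1}$, define
$$f^\varepsilon=\sum_i\varepsilon_i2^{-i/8}u\ind_{E_i},\qquad w=\sum_l2^{-3l/4}\ind_{B_l}.$$
The pair $(f^\varepsilon,w)$ is a test. Let $\PP_\varepsilon$ be the uniform law on the signs, and let $e_u$ be the smallest $y$ such that $\PP_\varepsilon[e(f^\varepsilon,w)\le y]>1/2$.

\medskip\noindent\emph{Claim. There is an integer $m$, depending only on $\kappa,\eta,c_0$, with the following property. If $n+1$ is good, $a2^n\le2/\eta$ and $\max_ue_u\le2^{n-m}$, then $n$ is good.}

\medskip
We first deduce the lemma. Let $n_M$ be the least $n\ge0$ such that
$$2^n\ge\big(2^m\max_ue_u\big)\wedge\frac2{\eta a}.$$
By downward induction every $n\ge n_M$ is good. Also $2^{n_M}\le1+2^{m+2}\eta^{-1}\sum_u(e_u\wedge a^{-1})$. Put
$$\xi=\int_0^T(e_u\wedge a^{-1})\,\mathsf dA,\qquad\xi^\varepsilon=\int_0^T(e(f^\varepsilon,w)\wedge e_u\wedge a^{-1})\,\mathsf dA.$$
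Since $\PP_\varepsilon[e(f^\varepsilon,w)\ge e_u]\ge1/2$, the variable $\xi^\varepsilon\le\xi$ has $\PP_\varepsilon$ mean at least $\xi/2$. Hence $\PP_\varepsilon[\xi^\varepsilon\ge\xi/4]\ge1/3$, and $\PP[\xi>y]\le3\max_\varepsilon\PP[\xi^\varepsilon>y/4]$. Lemma \ref{ub} gives the uniform bound.

It remains to prove the claim. Below, $C$ denotes constants which depend only on $\kappa,\eta,c_0$, and not on $m$. Fix $u$, and fix $\varepsilon$ such that $e(f^\varepsilon,w)\le2^{n-m}$.

\medskip\noindent\textbf{Step 1: the shells $l>n$.} Put $w_p=2^{3p/4}w$ for $p\in\mathbb Z$, and $f_n=2^{n/2+j(n)/8}f^\varepsilon$. On $B_l$ we have
$$w_p=2^{3(p-l)/4},\qquad|f_n|\le2^{(n-l)/2}\ \text{ if }l\ge n,\qquad|f_n|\le2^{5(n-l)/8}\ \text{ if }l\le n.$$
From $K(B_l)\le\kappa2^l$ we get
\begin{equation}\label{wp}
K(\psi(w_p))+K(w_p\ind_{D_p})\le C2^p.
\end{equation}
Since $n+1$ is good, $\rho(D_{n+1})\le C2^n$. For the same reason, each added simple system $v$ satisfies $|\delta(v\ind_{B_l})|\le C2^{n/2+(l-n)/8}$ for $l>n$. In particular $|\delta(B_l)|\le C2^{n+5(l-n)/8}$ and $\rho(B_l)\le C2^l$ for $l>n$. It follows that
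\begin{equation}\label{small}
|\delta(w_n\ind_{D_n^c})|+\rho(w_n^2\ind_{D_n^c})+\rho(f_n^2\ind_{D_n^c})\le C2^n.
\end{equation}
Indeed, the first two terms are bounded by geometric series. So is the third when $u$ is simple, since then $f_n^2\le2^{-5(l-n)/4}$ on $B_l$. For an original system, (\ref{block}) gives $K(f_n^2\ind_{D_n^c})\le C2^n$, and the estimate for $u^{(2)}$ gives
$$|\delta(f_n^2\ind_{B_l})|\le2^{n-l/2}|\delta(u^{(2)}\ind_{B_l})|\le C2^{n-3(l-n)/8}\qquad(l>n).$$

\noindent\textbf{Step 2: the shells $l\le n$.} We show that
\begin{equation}\label{deep}
\rho(D_{n-k})\le C2^{n-3k/4}\qquad(0\le k\le m).
\end{equation}
Let $g=w_{n-k}=2^{-3k/4}w_n$. By (\ref{jensen}) and (\ref{wp}), $\psi(\hat g)\le C2^{-k}$. So there is $k_0=k_0(\kappa,\eta)$ such that $0\le\hat g\le1/4$ for $k\ge k_0$. For $k<k_0$, (\ref{deep}) follows from $\rho(D_{n+1})\le C2^n$.

For $k\ge k_0$ the function $g$ is allowed. The function $R=\chi(g^\circ)+\hat g$ satisfies
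$$\chi(g)\le R\le g+\hat g^2,\qquad|R-g|\le g^2+\hat g^2.$$
Use the first two inequalities on $D_n$ and the third off $D_n$. As $\chi(g)\ge1/2$ on $D_{n-k}$,
$$\delta(\chi(g^\circ))=\delta(R)\ge\tfrac12\Kb(D_{n-k})-K(g\ind_{D_n})+\delta(g\ind_{D_n^c})-\rho(g^2\ind_{D_n^c})-\rho(\hat g^2).$$
By (\ref{jensen}), (\ref{wp}) and (\ref{small}), the last four terms are at most $C2^{n-3k/4}$ in absolute value. So are the two terms subtracted in $J(g)$, since $g^\circ\ge-\hat g$. Now $J(g)\le2^{n-m}$ yields (\ref{deep}).

\medskip\noindent\textbf{Step 3: the insured position.} Put $G=D_{n-m}$, $\theta=2^{-5m/8-2}$ and
$$g=\pm\theta f_n+\sigma w_{n-m},$$
with $\sigma=1$ in case (ii) and $\sigma=0$ in case (iii). We have $|\theta f_n|\le1/4$ off $G$, and $|\theta f_n|\le w_{n-m}$ on $G$. Thus $g\ge-1/4$ in case (ii). By (\ref{small}) and (\ref{deep}),
\begin{align*}
\rho(\theta^2f_n^2\ind_{G^c})&\le C2^{-5m/4}\sum_{k=0}^m2^{5k/4}2^{n-3k/4}\le C2^{n-3m/4},\\
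\rho(w_{n-m}^2\ind_{G^c})&\le C2^{-3m/2}\sum_{k=0}^m2^{3k/2}2^{n-3k/4}\le C2^{n-3m/4},\\
|\delta(w_{n-m}\ind_{G^c})|&\le C2^{-3m/4}\sum_{k=0}^m2^{3k/4}2^{n-3k/4}\le Cm2^{n-3m/4}.
\end{align*}
With (\ref{wp}), this gives
$$K(\psi(g))\le K(g^2\ind_{G^c})+2K(w_{n-m}\ind_G)\le C2^{n-3m/4}.$$
For $m$ large, (\ref{jensen}) then gives $|\hat g|\le1/4$. So $g$ is allowed, and $\rho(\hat g^2)\le C2^{n-3m/4}$.

The function $\chi(g^\circ)+\hat g$ is bounded by $2$ on $G$. Off $G$ it differs from $g$ by at most $2g^2+2\hat g^2$. Hence
$$2^{n-m}\ge J(g)\ge\delta(g\ind_{G^c})-C\big(\rho(G)+\rho(g^2\ind_{G^c})+\rho(\hat g^2)+K(\psi(g))\big).$$
Using both signs in $g$ and dividing by $\theta$, we find
\begin{equation}\label{signal}
|\delta(f_n\ind_{G^c})|\le\eta'2^n,\qquad\text{where }\eta'=Cm2^{-m/8}.
\end{equation}

\noindent\textbf{Step 4: symmetrization.} Inequality (\ref{signal}) holds for more than half of the sign vectors $\varepsilon$. So, for each $i$, it holds for two vectors which differ only in $\varepsilon_i$. Subtracting, we obtain
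\begin{equation}\label{each}
|\delta(u\ind_{E_i\setminus G})|\le\eta'2^{n/2+(i-j(n))/8}
\end{equation}
for every $i$ and every $u$ in the enlarged list.

Apply (\ref{each}) to the simple system with the function $u$. This gives $\sum_{n-m<l\le n}|\delta(u\ind_{B_l})|\le C\eta'2^{n/2}$. Removing these shells from (\ref{each}) gives $S_n(u)\le C\eta'2^{n/2}$. For the indicator system, (\ref{each}) gives $|\delta(D_n\setminus G)|\le C\eta'2^n$. Hence
$$\Kb(D_n)\le K(D_n)+C\eta'2^n+\rho(G)\le(\kappa+C\eta')2^n.$$
Since $\eta'\to0$ as $m\to\infty$, the claim holds for $m$ large. \ok

\subsection{Covering all directions}

The point of the next lemma is that the number of systems does not depend on $M$.

\begin{Lemma}\label{cover}
For every $M$ there is a list of $d(d+3)/2$ block systems such that, for $0\le n<M$ and $h\in\mathsf V$,
$$|\delta(h^\top x\,\ind_{D_M\setminus D_n})|\le C_d\,2^{n/2}\|h\|_n\max_uS_n(u).$$
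\end{Lemma}

\pf Put $\NN_l(h)=2^{l/2}\|h\|_l$. By (\ref{norms}), $\NN_l/\sqrt2\le\NN_{l+1}\le\NN_l$. Also by (\ref{norms}), if $I\subset[1,M]$ is an interval and $\NN_{\min I}(h)\le1/2$, then $h^\top x$ satisfies (\ref{block}) on the block $\bigcup_{l\in I}B_l$. All the systems below vanish on $B_0$, which forms a block by itself.

We prove the following statement by induction on $r$. \emph{Suppose that $\{1,\dots,M\}$ is predictably partitioned into intervals $\Lambda$, each carrying a predictable subspace $\mathsf V_\Lambda\subset\mathsf V$ of dimension at most $r$. Then there are $r(r+3)/2$ block systems such that, for $p\in\Lambda$ and $h\in\mathsf V_\Lambda$,}
$$\Big|\sum_{l=p}^{\max\Lambda}\delta(h^\top x\,\ind_{B_l})\Big|\le C_r\NN_p(h)\max_uS_{p-1}(u).$$
The lemma is the case of one interval, with $r=d$ and $p=n+1$. The case $r=0$ is trivial.

Let $r\ge1$. An interval with $\mathsf V_\Lambda=\{0\}$ is left uncut and carries null functions. Cut any other $\Lambda$ into intervals, starting from $q=\max\Lambda$. Given $q$, let $q'$ be the least element of $\Lambda$ such that some $v\in\mathsf V_\Lambda$ has $\NN_q(v)=1$ and $\NN_{q'}(v)\le2$. Make $I=[q',q]$ an interval, put $v_I=v$, and continue from $q'-1$. If $q'>\min\Lambda$, minimality gives $\NN_{q'-1}\ge2\NN_q$ on $\mathsf V_\Lambda$. Number all the resulting intervals in increasing order. If $p\in I_j$, $i\ge1$, and $I_j,I_{j+i}\subset\Lambda$, then
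\begin{equation}\label{decay}
\NN_{\min I_{j+i}}\le2^{1-i}\NN_p\qquad\text{on }\mathsf V_\Lambda.
\end{equation}

On each $I\subset\Lambda$, choose an Auerbach basis $(e^I_s)$ of $(\mathsf V_\Lambda,\NN_{\min I})$, completed by zeros to $r$ vectors. The functions $\frac12(e^I_s)^\top x$ define $r$ block systems. The functions $\frac14v_I^\top x$ define one more.

Let $p\in I=I_j\subset\Lambda$ and $h\in\mathsf V_\Lambda$. By (\ref{decay}), the intervals of $\Lambda$ which follow $I$ contribute to the sum at most
$$\sum_{i\ge1}2r\,2^{1-i}\,2^{i/8}\,\NN_p(h)\max_uS_{p-1}(u).$$
For $I$ itself, take a linear form $\ell_I$ on $\mathsf V_\Lambda$ with $\ell_I(v_I)=1$ and $|\ell_I|\le\NN_{\max I}$. Write $h=\ell_I(h)v_I+h'$. Then
$$|\ell_I(h)|\le\NN_p(h),\qquad\NN_p(h')\le3\NN_p(h),\qquad h'\in\ker\ell_I.$$
The part $\ell_I(h)v_I$ contributes at most $4\NN_p(h)\max_uS_{p-1}(u)$. For the part $h'$, apply the induction hypothesis to the intervals $I$ and the subspaces $\ker\ell_I$. \ok

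\subsection{Proof of Proposition \ref{key}}

To the list of Lemma \ref{cover} add $d^2$ simple systems. They are equal to $2^{-l/2}(e_s^\top x)(e_{s'}^\top x)$ on $B_l$, $l\ge1$, where $(e_s)$ is an Auerbach basis of $(\mathsf V,\|\cdot\|_{l-1})$. Apply Lemma \ref{calm}, and let $n_M\le n<M$ and $\|h\|_n\le1$. For $l>n$ we have $\|h\|_{l-1}^2\le2^{n+1-l}$, so
$$|\delta((h^\top x)^2\ind_{B_l})|\le d^2\,2^{n+1-l}\,2^{l/2}\,2^{(l-n-1)/8}\,\eta2^{n/2}\le2d^2\eta\,2^{n-3(l-n)/8}.$$
Choose $\eta$ small, depending only on $d$. With Lemma \ref{cover} we get
$$|h^\top\delta(x\ind_{D_M\setminus D_n})|\le\tfrac1{10}2^n,\qquad|\delta((h^\top x)^2\ind_{D_M\setminus D_n})|\le\tfrac1{10}2^n.$$
Let $n^*=\liminf n_M$, along the subsequence chosen after (\ref{bn}). By Fatou's lemma and the uniform bound of Lemma \ref{calm}, $\int_0^T2^{n^*}\mathsf dA<\infty$. At a.e. point, $n_M=n^*$ for infinitely many $M$. Let $M\to\infty$ through these values, using the definition of $b_n$ and monotone convergence. \ok

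\section{Proof of Theorem \ref{main}}

Clearly (i) implies (ii). We prove that each of (ii) and (iii) implies (i), and that (ii) implies (iii).

\subsection{The continuous part}\label{contpart}

Suppose (ii) or (iii), and let $W$ be a real continuous $\F$ local martingale. Then
\begin{equation}\label{alpha}
\Gamma(W)=\alpha\centerdot[W,W]\quad\text{with }\alpha^2\centerdot[W,W]\text{ finite}.
\end{equation}
In case (ii) this follows from (\ref{defl}) and the Kunita--Watanabe inequality. In case (iii), optimize over rational $h$ in $h\Gamma(W)\preceq c_0h^2[W,W]+\Theta$.

For an $\R^d$ valued $\F$ local martingale $X$, write $X^c$ as an $\F$ stochastic integral of orthogonal continuous local martingales $W_1,\dots,W_d$. Put $L'=-\sum_i\alpha_i\centerdot(W_i-\Gamma(W_i))$. Then $L'$ is continuous, and $X^c+[X^c,L']$ is a $\G$ local martingale.

\subsection{The jump part}

\begin{Lemma}\label{nupbr}
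Suppose (ii) or (iii), and let $X$ be as in subsection \ref{kernels}. The values at $T$ of the nonnegative processes $1+H^\top\centerdot X$, with $H$ $\G$ predictable, are bounded in probability.
\end{Lemma}

\pf Averaging with the constant $1$ and truncating the integrand, it suffices to bound $\mathcal E(H^\top\centerdot X)_T$ for bounded $H$ with $H^\top\Delta X>-1$. We may take $H\in\mathsf V$. Put $g=H^\top x$. Then $g\ge-1$ on $\operatorname{supp}\Kb$, hence on $\operatorname{supp}K$ by (\ref{supp}).

Write $D,b,\overline m$ for $D_{n^*},b_{n^*},m_{n^*}$, and put $\tau=2^{n^*}$ and $\lambda=\|H\|_{n^*}$. Since $\Kb(D)\centerdot A$ is finite, only finitely many jumps of $X$ fall in $D$. So
$$\Pi=\prod_{s\le\cdot,\ \Delta_sX\in D_s}\sqrt{1+\overline m_s(\Delta_sX)}$$
is finite. It does not depend on $H$. Let
$$\omega(u)=1+\frac u2-\sqrt{1+u}=\frac12(\sqrt{1+u}-1)^2.$$
This function is convex, and $\omega(u)\ge u^2/12$ on $[-1,1]$. We have
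$$\sqrt{\mathcal E(H^\top\centerdot X)}=\mathcal E\Big(\tfrac12H^\top\centerdot X-\sum\omega(H^\top\Delta X)\Big).$$
Division by $\Pi$ only modifies the jumps which fall in $D$. So $\sqrt{\mathcal E(H^\top\centerdot X)}/\Pi=\mathcal E(R)$ for a special semimartingale $R$. By (\ref{bn}), the $\G$ drift of $R$ is $\gamma\centerdot A$, where
$$\gamma=\tfrac12H^\top b-\Kb(\omega(g)\ind_{D^c})-\tfrac12K(g\ind_D)+\Kb\Big(\Big(\sqrt{\tfrac{1+g}{1+\overline m}}-1\Big)\ind_D\Big).$$
We use Proposition \ref{key}, together with $-1\le g\le\lambda\overline m$.

If $\lambda\le1$, then $\gamma\le\tau/20+\kappa\tau/2$.

If $\lambda>1$, put $g'=g/\lambda$. Off $D$ we have $|g'|\le1$, so $\omega(g)\ge\lambda\omega(g')\ge\lambda g'^2/12$. Moreover
\begin{gather*}
K(g\ind_D)\ge\lambda K(|g'|\ind_D)-2\kappa\tau,\\
\Kb(g'^2\ind_{D^c})+K(|g'|\ind_D)\ge K(\psi(g'))-\tfrac1{10}\tau=\tfrac9{10}\tau.
\end{gather*}
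Therefore
$$\gamma\le\tau\Big(\frac\lambda{20}-\frac{9\lambda}{120}+\kappa+2\kappa\sqrt\lambda\Big)=\tau\Big(-\frac\lambda{40}+\kappa+2\kappa\sqrt\lambda\Big).$$

In both cases $\gamma\le C\tau$, with $C$ depending only on $d$. It follows that $\mathcal E(R)\exp(-C\tau\centerdot A)$ is a nonnegative supermartingale, and
$$\EE\Big[\sqrt{\mathcal E(H^\top\centerdot X)_T}\ \Pi_T^{-1}\exp\Big(-C\int_0^T\tau\,\mathsf dA\Big)\Big]\le1.$$
The weight is strictly positive and does not depend on $H$. \ok

\subsection{Conclusion}

\noindent\textbf{(ii) or (iii) implies (i).} Let $X$ be an $\R^d$ valued $\F$ local martingale with nonnegative components. By Lemma \ref{nupbr} and \cite{TS}, there is a $\G$ local martingale $L''$, with $\Delta L''>-1$, such that $X^d+[X^d,L'']$ is a $\sigma$-martingale. Since $[X^d,X^{d\top}]$ has no continuous part, we may replace $L''$ by its purely discontinuous part.

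With $L'$ from subsection \ref{contpart}, the process $X+[X,L'+L'']$ is a $\sigma$-martingale. So $\mathcal E(L'+L'')X$ is a nonnegative $\sigma$-martingale, and $X$ is viable in $\G$. Locally, and up to its initial value, a local martingale is a difference of nonnegative martingales. Hence every finite-dimensional $\F$ local martingale is viable in $\G$.

Finally, let $S$ have an $\F$ deflator $Y$. As in \cite{S1}, take a $\G$ deflator $Y'$ of $(Y,YS)$. Then $Y'Y$ is a $\G$ deflator of $S$.

\medskip\noindent\textbf{(ii) implies (iii).} Lemma \ref{E} gives $(H')$ and Condition E. Let $X$ be a bounded real $\F$ martingale. Apply Proposition \ref{key} to $X^d$, with $d=1$ and $\kappa=2$. For $h\in\R$ put $y=K(\psi(hx))$, and let $n$ be the least integer $n\ge n^*$ with $y\le2^n$. Then $\|h\|_n\le1$ and $2^n\le2y+2^{n^*}$.

By (\ref{gam}) and (\ref{bn}), the density of $\Gamma(Z(\chi(hx)))$ with respect to $A$ is
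$$hb_n+\delta((\chi(hx)-hx)\ind_{D_n^c})+\delta(\chi(hx)\ind_{D_n}).$$
By (\ref{norms}) and Proposition \ref{key}, this is at most
$$\tfrac1{10}2^n+\rho((hx)^2\ind_{D_n^c})+\rho(D_n)\le\big(\tfrac1{10}+\tfrac{41}{10}+6\big)2^n\le22y+11\cdot2^{n^*}.$$
By (\ref{alpha}), $h\Gamma(X^c)\preceq(h^2+\alpha^2/4)\centerdot[X^c,X^c]$. So Condition D holds with $c_0=22$ and
$$\Theta=\tfrac14\alpha^2\centerdot[X^c,X^c]+11\cdot2^{n^*}\centerdot A.$$
The theorem is proved. \ok

\section{Theorem \ref{main} in applications}

\subsection{One asset is not enough}

We prove Theorem \ref{sharp}(a). Fix $m\ge3$ and $\alpha=4^{-m-1}m^{-2}$. Let $p_l=4^{-l}$ for $1\le l\le m$, and $p_0=1-\sum_{l\ge1}p_l$. Put $\pi=\sum_{k=1}^m\alpha/p_k\le1/3$. Define a pair $(\zeta,\xi)$ with values in $\{0,\dots,m\}^2$ by
\begin{align*}
\PP[\zeta=k,\xi=l]&=\frac\alpha{p_k}\,r^k_l,&r^k_l&=p_l\big(1-\tfrac12\ind_{\{l=k\}}\big)\qquad(k\ge1),\\
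\PP[\zeta=0,\xi=l]&=(1-\pi)\,r^0_l,&r^0_l&=p_l+\frac{\alpha}{2(1-\pi)}\ind_{\{l\ge1\}}.
\end{align*}
The law of $\xi$ is $p$. Its conditional law given $\zeta=k$ is proportional to $r^k$.

Take independent pairs $(\zeta_n,\xi_n)$ of this kind, with parameters $(m_n,\alpha_n)$, using each $m\ge3$ exactly $4^{m+1}$ times. Then
\begin{equation}\label{sums}
\sum_n\alpha_n<\infty,\qquad\sum_n\alpha_n(m_n-2)=\infty.
\end{equation}
The filtration $\F$ reveals $\xi_n$ at time $s_n=1-2^{-n}$. The filtration $\G$ knows in addition all the $\zeta_n$ at time $0$. Let $T=1$.

\medskip\noindent\textbf{Single assets remain viable.} For positive vectors put $\mathcal H(q,r)^2=\sum_l(\sqrt{q_l}-\sqrt{r_l})^2$. Let $S\ge0$ be real, with an $\F$ deflator $Y$. Both processes move only at the times $s_n$. Given $\xi_1,\dots,\xi_{n-1}$, write
$$\Delta_{s_n}S=f_{\xi_n},\qquad Y_{s_n}/Y_{s_n-}=q_{\xi_n}/p_{\xi_n}.$$
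We omit the index $n$ on $f,p,q$. The vector $q$ is a strictly positive probability, and $\sum q_lf_l=0$. As in the proof of Lemma \ref{finite}, $\sum_n\mathcal H(q,p)^2<\infty$ almost surely.

We construct a positive vector $q'$, close to $r^{\zeta_n}$, with $\sum q'_lf_l=0$. If $\zeta_n=0$, take $q'=q$, and note that $\mathcal H(p,r^0)^2\le\alpha_n$. If $\zeta_n=k\ge1$, put $q''_l=q_l(1-\frac12\ind_{\{l=k\}})$, so that $\mathcal H(q'',r^k)\le\mathcal H(q,p)$. If $f_k=0$, take $q'=q''$ and $\beta_k=0$. Otherwise set
$$f^*_l=|f_l|\ind_{\{f_lf_k>0\}},\qquad\beta_k=\frac{q_kf_k^2}{\sum_iq_i(f^*_i)^2},\qquad q'_l=q''_l+\frac{\beta_k}{2|f_k|}\,q_lf^*_l.$$
Then $\sum q'_lf_l=0$. Since $q''\ge q/2$, we have $\mathcal H(q',q'')^2\le q_k\beta_k/8$. Also $\beta_k\le1$, $\sum_k\beta_k\le2$, and $q_k\le2p_k+2\mathcal H(q,p)^2$. In all cases, with $\beta_0=0$,
$$\mathcal H(q',r^{\zeta_n})^2\le C\big(\mathcal H(q,p)^2+\alpha_n+p_{\zeta_n}\beta_{\zeta_n}\big).$$
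The variable $\zeta_n$ is independent of the $\beta_k$, and $\PP[\zeta_n=k]\le\alpha_n/p_k$. So $\EE[p_{\zeta_n}\beta_{\zeta_n}]\le2\alpha_n$. By (\ref{sums}), $\sum_n\mathcal H(q',r^{\zeta_n})^2<\infty$ almost surely.

Normalize $q'$ and $r^{\zeta_n}$ to probabilities. This multiplies $\mathcal H$ by at most a constant. Let $Y'$ be the product of the successive ratios $q'_{\xi_n}/r^{\zeta_n}_{\xi_n}$. By \cite[Theorem II.1.33]{JS}, the convergence of the series makes $Y'$ the exponential of a $\G$ local martingale on $[0,1]$ with jumps greater than $-1$. So $Y'_1>0$. The process $Y'S$ is a nonnegative martingale on $[0,1)$ and does not jump at $1$. It is therefore a local martingale on $[0,1]$, and $S$ is viable in $\G$.

\medskip\noindent\textbf{Condition D fails.} Let $f_0=0$ and $f_l=p_l^{-3/4}$ for $l\ge1$. Let $X$ be the $\F$ martingale with jumps $c_n(f_{\xi_n}-p(f))$, where the $c_n>0$ are so small that $X$ is bounded. Suppose that the drift inequality holds for $X$, with some $c_0$ and $\Theta$.

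Fix $0<\theta<1$. On $\{\zeta_n=k\}$, with $k\ge3$, take $h=-\theta p_k^{3/4}/c_n$ and $g=hc_n(f-p(f))$. Splitting the geometric series at $p_l=\theta^{4/3}p_k$ gives
$$\Delta_{s_n}\Phi_h(X)=p(\psi(g))\le C\theta^{4/3}p_k.$$
As $p(g)=0$, we also have $|p(\chi(g))|\le C\theta^{4/3}p_k$. Since $p_k^{3/4}p(f)\le1/2$, we have $g_k\le-\theta/2$ and $\chi(g_k)\le-\theta/3$. Finally,
$$\Delta_{s_n}\Gamma(X^{[h]})=\frac{p_k/2}{1-p_k/2}\big(p(\chi(g))-\chi(g_k)\big).$$
For $\theta$ small, depending only on $c_0$, these estimates give $\Delta_{s_n}\Theta\ge\theta p_k/12$. Thus
$$\Theta_1\ge\frac\theta{12}\sum_np_{\zeta_n}\ind_{\{\zeta_n\ge3\}}.$$
The terms are independent and bounded, with means at least $\alpha_n(m_n-2)/2$. By (\ref{sums}) the series diverges almost surely, a contradiction. By Theorem \ref{main}, some bounded two-dimensional $\F$ martingale is not viable in $\G$. \ok

\subsection{Full viability without a common deflator}

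\noindent\textbf{Proof of Theorem \ref{sharp}(b).} Let $\F$ be generated by independent Brownian motions $W_1,W_2,\dots$. Let $\G$ know all the values $W_{i,1}$ at time $0$, and let $T=1/2$. All $\F$ optional processes are predictable, so Condition E holds.

The Brownian bridge formula gives $\Gamma(W_i)=\int\beta_i\,\mathsf dt$, where $\beta_{i,t}=(W_{i,1}-W_{i,t})/(1-t)$. A square integrable $\F$ martingale has the form $X=X_0+\sum_iH_i\centerdot W_i$. Passing to the limit in $L^2$ from finite sums, $X$ is a $\G$ semimartingale with $\Gamma(X)=\int\gamma\,\mathsf dt$, where $\gamma=\sum_iH_i\beta_i$. Given $\mathcal F_t$, the variable $\gamma_t$ is centered Gaussian with variance $|H_t|^2/(1-t)$. Hence $\Theta=\int\gamma^2|H|^{-2}\ind_{\{H\ne0\}}\,\mathsf dt$ satisfies $\EE\Theta_T\le\log2$. Condition D holds with this $\Theta$ and $c_0=1$, and the expansion is fully viable.

A common deflator $\mathcal E(L)$ would satisfy $[L,W_i]=-\int\beta_i\,\mathsf dt$ for all $i$. Bessel's inequality would give $\sum_i\int_0^T\beta_i^2\,\mathsf dt\le[L,L]_T<\infty$, contrary to the law of large numbers.

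For any finite-dimensional $\F$ local martingale $N$, we can choose $H$ with $|H|=1$ so that $[N,X]=0$. Yet $\Gamma(X)\ne0$. So the drift multiplier assumption fails. \ok

\noindent\textbf{An example under Jacod's hypothesis.} Let $\zeta=(\zeta_n)_{n\ge1}$ be independent uniform points of the circle $\R/\mathbb Z$. Let $O_\zeta$ be the union of the open arcs with centers $\zeta_n$ and lengths $2^{-n-1}$. Given $\zeta$, let $\xi$ be uniform on $O_\zeta$. By rotation invariance, $\xi$ is uniform on the circle. Let $\F$ reveal $\xi$ at time $1$, let $\G$ be its initial enlargement by $\zeta$, and let $T=\infty$.

If a Borel set $Q$ has positive measure, then almost surely some $\zeta_n$ is a density point of $Q$. So
\begin{equation}\label{hit}
\PP[\xi\in Q\,|\,\zeta]>0\quad\text{almost surely.}
\end{equation}
This is Condition E. Condition D holds with $\Theta=2\cdot\ind_{[1,\infty)}$. Hence the expansion is fully viable.

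The conditional density of $\zeta$ at $z$ is $1$ before time $1$, and $\ind_{O_z}(\xi)/|O_z|$ afterwards. For every $z$, it jumps to zero with probability at least $1/2$. On the other hand, (\ref{hit}) shows that the martingale $\PP[\zeta\in B|\mathcal F_t]$ never vanishes when $\PP[\zeta\in B]>0$. It is asked in \cite[Remark 1.13]{AFK} whether jumps to zero of the densities force such a jump for some set $B$. The answer is negative. Moreover, the infinite family of assets in \cite[Theorem 1.12(2)]{AFK} cannot be replaced by a finite one.

\subsection{The case of martingale representation}

\noindent\textbf{Proof of Corollary \ref{mrp}.} Necessity follows from Theorem \ref{main} and the necessity part of \cite[Theorem 4.3]{S1}.

Conversely, let $X$ be a bounded $\R^2$ valued $\F$ martingale. Form the kernels of subsection \ref{kernels} for $(X^d,N^d)$, and write $x=(x',x'')$. Under martingale representation the jumps take finitely many predictable values \cite{S2}, so $K$ has finite support. The drift multiplier assumption and (\ref{gam}) give $\Kb=zK$, with $z=1+\varphi^\top x''$. By (\ref{supp}), $z>0$ on the support of $K$.

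Where $a>0$, we have $\Kb(1/z-1)=K(1-z)=0$. With (\ref{song}), this shows that there is a $\G$ local martingale $L$ with continuous part $-\varphi^\top\centerdot(N^c-\Gamma(N^c))$ and with jumps
$$\Delta L=\frac1{1+\varphi^\top\Delta N}-1>-1.$$
Since $\Kb(x'(1/z-1))=-K(x'\,\varphi^\top x'')$, we obtain $[X,L]^{\Gp}=-\Gamma(X)$. By (\ref{defl}), property (ii) holds. \ok

\appendix

\section{Condition E at totally inaccessible times}

In \cite[Theorem 4.3]{S1} the equivalence of compensators is required only at predictable times (Condition 4.3 there). The following example shows that this is not sufficient. The mechanism, a conditional density which jumps to zero, is the one identified in \cite{AFK}.

Let $\F$ be the filtration of a standard Poisson process $P$, with representation process $N_t=P_t-t$. Let $\G$ know the event $\Omega_0=\{P_1=0\}$ at time $0$, and let $T=1/2$. The $\G$ intensity $\lambda$ of $P$ is $0$ on $\Omega_0$. Off $\Omega_0$, it is $(1-e^{t-1})^{-1}$ up to the first jump and $1$ afterwards.

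The drift multiplier assumption holds with $\varphi=\lambda-1$. The sum in (\ref{song}) is at most $1$, and $N^c=0$. Condition 4.3 of \cite{S1} holds because $\F$ is quasi-left-continuous. However, the positive $\F$ martingale $2^{P_t}e^{-t}$ equals $e^{-t}$ on $\Omega_0\in\mathcal G_0$. By (\ref{defl}) it has no deflator in $\G$.

The step which fails is in \cite[Lemma 8.1]{S1}. An identity between compensators is treated there as equivalent to an identity at the jump times. The latter says nothing on the set where the $\G$ intensity vanishes, and Condition E excludes that set.

\end{document}
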